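\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Finite Complete Rewriting Systems]{Finite Complete Rewriting Systems for \\ Subgroups of Finite Index and Free Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, among residually finite groups with infinitely many ends, being defined by a finite complete rewriting system is a commensurability invariant. Such a group also inherits this property from any group of which it is a free factor, and from any completely $0$-simple semigroup of which it is a maximal subgroup. These facts are deduced from a theorem about arbitrary groups: in each of the three situations, the free product of the group with a single infinite cyclic group is defined by a finite complete rewriting system.
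\end{abstract}

\maketitle

\section{Introduction}

Gray and Malheiro \cite{GM} proved that a regular semigroup with finitely many left and right ideals is defined by a finite complete rewriting system whenever its maximal subgroups are. They left the converse open, and pointed to an older problem about groups that stands in its way. Groves and Smith \cite{GS} had shown that the property passes from a subgroup of finite index to the whole group, and had asked whether it also passes down. Pride and Wang \cite{PW} showed that if $H$ has index $n$ in a group with such a system, then $H*F_{n-1}$ has one, where $F_k$ denotes the free group of rank $k$. This tied the problem to a second one: does the property pass to free factors?

The analogous question for subsemigroups with finite complement has a positive answer, due to Wong and Wong \cite{WW}. Both questions about groups, however, are listed as open in the recent paper of Gray and Linton \cite{GL}. Those authors say that $G$ \emph{stably} admits a finite complete rewriting system if $G*F_k$ admits one for some $k$. They prove this for every finite graph of finitely generated free groups, with $k\leq 2$, and with $k=1$ when the group has a proper subgroup of finite index.

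We answer both questions, together with the converse of the completely $0$-simple case of the theorem of Gray and Malheiro, for a large class of groups. Nothing is assumed about the given rewriting system.

\begin{thm}\label{ends}
Let $G$ be a finitely generated residually finite group with infinitely many ends or, more generally, any group with a subgroup of finite index that has $\Z$ as a free factor. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $G$ is defined by a finite complete rewriting system;
\item $G$ is commensurable with a group defined by such a system;
\item $G$ is a free factor of a group defined by such a system;
\item $G$ is a non-zero maximal subgroup of a completely $0$-simple semigroup defined by such a system.
\end{enumerate}
\end{thm}

Here two groups are commensurable if they have isomorphic subgroups of finite index. Theorem~\ref{ends} comes from the next result, which holds for all groups.

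\begin{thm}\label{oneZ}
If a group $G$ satisfies any of conditions {\rm(ii)}, {\rm(iii)} and {\rm(iv)}, then $G*\Z$ is defined by a finite complete rewriting system.
\end{thm}

Thus the group $F_{n-1}$ of Pride and Wang can be replaced by $\Z$, whatever the index, and the same conclusion holds for arbitrary free factors. We do not settle the three problems in general. In particular they remain open for one-ended groups, and we prove no converse for regular semigroups that are not completely $0$-simple. By Theorem~\ref{oneZ}, the free factor problem for groups is equivalent to asking whether the property passes from $G*\Z$ to $G$, and a positive answer to this would dispose of the other two problems.

The proof passes through rewriting systems with several base points. A \emph{complete graph} for $G$ is a directed graph on which $G$ acts freely and cofinitely, carrying an invariant complete system of rules for rewriting paths; see Section~\ref{sec_prelims}. We prove the following two results.

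\begin{thm}\label{exists}
Let $G$ be a subgroup of finite index in, or a free factor of, a group defined by a finite complete rewriting system, or a non-zero maximal subgroup of a completely $0$-simple semigroup defined by such a system. Then $G$ has a complete graph.
\end{thm}

\begin{thm}\label{absorb}
If $G$ has a complete graph, then $G*\Z$ is defined by a finite complete rewriting system.
\end{thm}

Theorem~\ref{absorb} is the main step. Identifying the base points of a complete graph, as Pride and Wang do, costs one free generator for each extra base point. We absorb all these generators into a single stable letter, which conjugates each of them to the next. Our rules for the resulting HNN extension follow the pattern of the compatible rewriting systems of \cite{GL}, which are constructed there for subgroups of free groups. What is new is that such rules exist when the free factors carry arbitrary rewriting systems. The idea of lowering the number of free generators by passing to a subgroup of finite index is also taken from \cite{GL}.

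We now derive the first two theorems from the last two.

\begin{proof}[Proof of Theorem~\ref{oneZ}]
Under (iii) or (iv), apply Theorems~\ref{exists} and~\ref{absorb}. Under (ii), the same theorems show that $H*\Z$ has a finite complete rewriting system for some subgroup $H$ of finite index $k$ in $G$. Hence so does $H*F_k$. This group is the preimage of $H$ under the retraction $G*\Z\to G$, so it has finite index in $G*\Z$, and the theorem of Groves and Smith applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ends}]
We first check that the second hypothesis on $G$ includes the first. Suppose that $A$ and $B$ have finite quotients of orders $p,q\geq 2$. The kernel of the map from $A*B$ to the direct product of these quotients acts on the Bass--Serre tree with trivial edge stabilisers. The quotient graph has $pq$ edges and $p+q\leq pq$ vertices, so it contains a cycle, and the kernel has $\Z$ as a free factor.

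Now let $G$ be finitely generated and residually finite, with infinitely many ends. By Stallings' theorem \cite{St}, $G$ splits non-trivially over a finite subgroup. Choose a normal subgroup of finite index meeting this finite subgroup trivially. It acts on the tree of the splitting with trivial edge stabilisers and without a fixed vertex. So either it has $\Z$ as a free factor, or it is a free product of two non-trivial residually finite groups, and the previous paragraph applies.

Let $G_0=P*\Z$ have finite index $k$ in $G$. Clearly (i) implies (ii) and (iii), and it implies (iv) on adjoining a zero \cite[Theorem~3]{GM}. Conversely, assume (ii), (iii) or (iv). By Theorem~\ref{oneZ}, $G*\Z$ has a finite complete rewriting system. Its subgroup $G_0*F_k$ has finite index, so $G_0*F_k*\Z$ has one too, again by Theorem~\ref{oneZ}. Since $P$ is a free factor of this last group, a third application shows that $P*\Z=G_0$ has one. By the theorem of Groves and Smith, so does $G$.
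\end{proof}

\begin{cor}
Let $A$ and $B$ be groups, each with a proper subgroup of finite index. Then $A*B$ is defined by a finite complete rewriting system if and only if $A*\Z$ and $B*\Z$ both are. In that case so is every subgroup of finite index in $A*B$.
\end{cor}
\begin{proof}
We saw above that Theorem~\ref{ends} applies to $A*B$, and hence to its subgroups of finite index. Necessity follows from Theorem~\ref{oneZ}. For sufficiency, observe that $A*B$ is a free factor of $(A*\Z)*(B*\Z)$.
\end{proof}

\begin{cor}
A group $G$ stably admits a finite complete rewriting system if and only if $G*\Z$ admits one. In particular, $G*\Z$ admits one whenever $G$ is the fundamental group of a finite graph of finitely generated free groups.
\end{cor}
\begin{proof}
Combine Theorem~\ref{oneZ} with the result of \cite{GL} quoted above.
\end{proof}

Section~\ref{sec_prelims} fixes notation and describes the rewriting system obtained from a pair of complete graphs. Section~\ref{sec_hnn} treats HNN extensions and proves Theorem~\ref{absorb}. Section~\ref{sec_graphs} constructs the complete graphs required for Theorem~\ref{exists}.

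\section{Preliminaries}\label{sec_prelims}

We follow \cite{BO} for rewriting systems, \cite{Se} for groups acting on trees, and \cite{Ho} for semigroups. Groups are given by monoid presentations. In a semigroup presentation both sides of every rule are non-empty. A system is \emph{noetherian} if it admits no infinite sequence of reductions, and \emph{complete} if it is also confluent.

We shall use the following standard criterion. Suppose that $X$ generates a monoid $M$, and that $R$ is a noetherian system over $X$ whose rules hold in $M$. If each element of $M$ is represented by exactly one irreducible word, then $R$ is complete and defines $M$. We also recall that the union of complete systems for two groups, on disjoint alphabets, is a complete system for their free product.

A \emph{$G$-graph} is a non-empty directed graph $\Delta$ with a left action of $G$ that is free on vertices and has finitely many orbits of vertices and of edges. All paths in $\Delta$ are directed. A \emph{set of rules} on $\Delta$ is a $G$-invariant set of pairs $\pi\to\pi'$, falling into finitely many orbits, in which $\pi$ is a non-empty path and $\pi'$ is a path with the same initial and terminal vertices. A path is rewritten by replacing a subpath $\pi$ by $\pi'$.

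We call $\Delta$, with its rules, a \emph{complete graph} for $G$ if rewriting is noetherian and, for all vertices $u$ and $v$, there is exactly one irreducible path $[u,v]$ from $u$ to $v$. Then $[u,u]$ is empty, so an irreducible path never repeats a vertex. The basic example is the Cayley graph of a group with respect to the alphabet of a finite complete rewriting system.

We close the section with the construction of Pride and Wang \cite{PW}, applied to two graphs at once. Its notation is kept throughout Section~\ref{sec_hnn}.

Let $\Delta_1$ and $\Delta_2$ be complete graphs for $G_1$ and $G_2$. Let $O_i$ be the set of vertex orbits of $\Delta_i$, and call the elements of $O=O_1\sqcup O_2$ \emph{types}. Choose a vertex $v_o$ of each type $o$, and choose a base type $o_i\in O_i$ for $i=1,2$. Let $F$ be the free group on symbols $t_o$, for $o\in O\setminus\{o_1,o_2\}$. Put $t_{o_1}=t_{o_2}=1$ and
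\[
K=G_1*G_2*F .
\]

Let $X$ be the set of edge orbits of $\Delta_1$ and $\Delta_2$. If $x\in X$ is the orbit of an edge from $v_o$ to $gv_{o'}$, we say that $x$ has \emph{source} $o$ and \emph{target} $o'$, and we let $x$ represent $t_ogt_{o'}^{-1}\in K$. A non-empty word is \emph{composable} if the target of each letter but the last is the source of the next. Its source and target are those of its first and last letters. Composable words are the labels of non-empty paths, and such a label determines the path up to translation. Every word is uniquely a product of maximal composable factors, called its \emph{segments}. Let $R$ be the finite rewriting system over $X$ obtained by taking the labels of the rules of $\Delta_1$ and $\Delta_2$.

Let $\T$ be the graph with vertex set $K\sqcup K/G_1\sqcup K/G_2$ that has, for each $k\in K$ and $o\in O_i$, an edge joining $k$ to
\[
\Pi(k,o)=kt_oG_i .
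\]
This is a tree. Indeed, it is the Bass--Serre tree of the graph of groups with vertex groups $1$, $G_1$ and $G_2$ in which the trivial vertex is joined to $G_i$ by one edge, with trivial group, for each $o\in O_i$.

We call the vertices in $K$ \emph{points} and the other vertices \emph{pieces}. The points adjacent to the piece $kG_i$ are the elements $kgt_o^{-1}$ with $g\in G_i$ and $o\in O_i$. We identify $kgt_o^{-1}$ with the vertex $gv_o$, and so regard the piece as a copy of $\Delta_i$. Changing $k$ within its coset alters the identification by an element of $G_i$, so irreducible paths in a piece, and their labels, are well defined.

A point $k$ lies in the $|O|$ distinct pieces $\Pi(k,o)$, and it has type $o$ in $\Pi(k,o)$. A composable word $w$ with source $o$ and target $o'$ labels a path from $k$ to $kw$ inside $\Pi(k,o)$, and $\Pi(kw,o')=\Pi(k,o)$.

\begin{prop}\label{collapse}
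\begin{enumerate}[\rm(a)]
\item A reduction by $R$ never increases the number of segments. If it preserves this number, then every segment keeps its source and target.
\item An irreducible word read from a point $k$ to a point $k'$ follows the geodesic from $k$ to $k'$ in $\T$, with one segment in each piece of this geodesic.
\item The system $R$ is complete and defines $K$.
\end{enumerate}
\end{prop}
\begin{proof}
A reduction takes place inside one segment, and rewrites the corresponding path without moving its ends. So the segment either keeps its source and target, or becomes empty. In the second case the number of segments drops. This proves (a). It follows that $R$ is noetherian: once the number of segments is constant, each segment is rewritten as a path of $\Delta_1$ or $\Delta_2$.

A word is irreducible exactly when all its segments are. An irreducible segment joins two distinct points of a piece, and any ordered pair of distinct points of a piece is joined by exactly one. Two consecutive composable words fail to be composable with each other exactly when they run in different pieces. Hence irreducible words read from $k$ correspond bijectively to non-backtracking paths in $\T$ from $k$ to a point. This proves (b), and (c) follows because the rules hold in $K$.
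\end{proof}

\section{Complete rewriting systems for HNN extensions}\label{sec_hnn}

Our goal in this section is Theorem~\ref{absorb}. Let $C$ be a finitely generated subgroup of $K$ that meets every conjugate of $G_1$ and of $G_2$ trivially. We first show how to rewrite the right cosets of $C$.

The group $C$ acts freely on the vertices of $\T$. Join the point $1$ by geodesics to finitely many generators of $C$, and let $\T_0$ be the union of the point $1$, these geodesics, and all their $C$-translates. This is a $C$-invariant subtree with finitely many orbits of vertices and edges, so it is locally finite. We call the points of $\T_0$ \emph{inner}, and we choose a finite set $Z$ of representatives for their $C$-orbits, with $1\in Z$.

A piece containing two inner points is a vertex of $\T_0$. So, up to the action of $C$, there are only finitely many pairs of inner points lying in a common piece. In each piece $\Pi$ that contains an inner point, choose an inner point $r(\Pi)$, its \emph{root}. Since $C$ acts freely on pieces, we may do this so that $r(c\Pi)=c\,r(\Pi)$ for all $c\in C$.

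For an inner point $y$ and a type $o$, let $p(y,o)$ be the label of the irreducible path from $r(\Pi)$ to $y$ in $\Pi=\Pi(y,o)$. Note that $p(cy,o)=p(y,o)$ for $c\in C$. Let $w$ be a word over $X$. We call the pair $(y,w)$ \emph{reduced} if $w$ is empty, or if both of the following hold:
\begin{itemize}
\item the word $p(y,o)\,w$ is irreducible, where $o$ is the source of the first letter of $w$;
\item the point $yu$ is not inner for any non-empty prefix $u$ of $w$.
\end{itemize}
If $(y,w)$ is reduced, then so are $(cy,w)$ for $c\in C$, and $(y,u)$ for every prefix $u$ of $w$.

\begin{lem}\label{unique}
Each $k\in K$ equals $yw$ for exactly one reduced pair $(y,w)$. Consequently the elements $zw$, with $z\in Z$ and $(z,w)$ reduced, are distinct and form a right transversal for $C$ in $K$.
\end{lem}
\begin{proof}
If $k$ is inner, then $w$ must be empty and $y=k$. Otherwise consider the geodesic in $\T$ from $\T_0$ to $k$. Let $k_1$ be its first point outside $\T_0$, and let $\Pi$ be the piece just before $k_1$. Then $\Pi$ contains an inner point.

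Suppose that $(y,w)$ is reduced and $yw=k$. By Proposition~\ref{collapse}(b), $w$ follows the geodesic from $y$ to $k$. Its first segment $w_1$ ends at a point that is not inner, so $w_1$ lies in $\Pi$ and ends at $k_1$. If $o$ is the source of $w_1$, then $p(y,o)w_1$ is irreducible, and therefore labels the path $[r(\Pi),k_1]$ in $\Pi$. Hence $y$ is the last inner point of this path, $w_1$ labels the part after $y$, and the rest of $w$ is the irreducible word for $k_1^{-1}k$.

This description determines $(y,w)$. Conversely, it defines a reduced pair, because the pieces beyond $k_1$ are different from $\Pi$ and contain no inner points. The last assertion follows by $C$-invariance.
\end{proof}

\begin{lem}\label{local}
There is a number $N$ with the following property. If $w$ is irreducible and $(y,w)$ is not reduced, then $(y,u)$ is not reduced for some composable prefix $u$ of $w$ with $|u|\leq N$.
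\end{lem}
\begin{proof}
Suppose that $p(y,o)w$ is reducible. Both factors are irreducible, so some left-hand side overlaps both. Its part in $w$ is a composable prefix of bounded length, and we take this as $u$.

Otherwise $yu$ is inner for some non-empty prefix $u$ of $w$. Take the shortest such prefix. If the first segment of $w$ ends at a point that is not inner, then no later segment meets an inner point, by Proposition~\ref{collapse}(b). So $u$ is a prefix of the first segment. It labels an irreducible path between two inner points of one piece, and there are only finitely many such labels.
\end{proof}

Let $z\in Z$, and let $u$ be a composable irreducible word such that $|u|\leq N$ and $(z,u)$ is not reduced. By Lemma~\ref{unique} we can write
\begin{equation}\label{cosetrule}
zu=c\,z'u' \qquad (c\in C,\ z'\in Z,\ (z',u')\text{ reduced}).
\end{equation}
We call these finitely many equations the \emph{coset rules}. A \emph{step} on pairs in $Z\times X^*$ is either a reduction of the second coordinate by $R$, or a replacement of $(z,uv)$ by $(z',u'v)$ according to a coset rule. By Lemma~\ref{local}, no step applies to a pair if and only if it is reduced.

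\begin{lem}\label{steps}
There is no infinite sequence of steps.
\end{lem}
\begin{proof}
Consider a coset rule \eqref{cosetrule}. Let $u$ have source $o$ and target $o''$, and put $\Pi=\Pi(z,o)$. The point $zu$ lies in $\Pi$. By the proof of Lemma~\ref{unique}, $cz'$ is the last inner point on the path $[r(\Pi),zu]$ in $\Pi$, and $u'$ labels the part of that path after $cz'$. Let $o'$ be the type of $cz'$ in $\Pi$. Then $u'$ is either composable, with source $o'$ and target $o''$, or empty, in which case $o'=o''$. In both cases
\begin{equation}\label{simulate}
p(z',o')\,u' \ \text{ is the irreducible descendant of }\ p(z,o)\,u .
\end{equation}

In particular, replacing $uv$ by $u'v$ does not increase the number of segments, and it lowers this number if $u'$ is empty and $u$ is the whole first segment. Together with Proposition~\ref{collapse}(a), this shows that the number of segments is eventually constant in any infinite sequence of steps. We may assume that it is constant from the start, and it is then positive.

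Associate with the pair $(z,w)$ the word $p(z,o)w$, where $o$ is the source of the first letter of $w$. A reduction of $w$ does not change $o$, so it is also a reduction of the associated word. By \eqref{simulate}, a coset rule replaces the associated word by one of its descendants. Since $R$ is noetherian, the associated word is eventually constant.

From then on, only coset rules with $p(z,o)u$ irreducible are used. For such a rule, $(z,u)$ fails to be reduced because some non-empty prefix of $u$ leads to an inner point. Hence $|u'|<|u|$. So the second coordinate becomes shorter at every step, which is impossible.
\end{proof}

\begin{prop}\label{hnn}
Let $C_1$ and $C_{-1}$ be finitely generated subgroups of $K$, each meeting every conjugate of $G_1$ and of $G_2$ trivially, and let $\varphi\colon C_1\to C_{-1}$ be an isomorphism. Then
\[
\Gamma=\langle K,s\mid scs^{-1}=\varphi(c)\ \ (c\in C_1)\rangle
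\]
is defined by a finite complete rewriting system.
\end{prop}
\begin{proof}
For $\epsilon=\pm1$, apply the construction above to $C_\epsilon$, obtaining a set $Z_\epsilon$ and coset rules. Add to $X$ a letter $s_{\epsilon,z}$ representing $s^\epsilon z$, for each $z\in Z_\epsilon$. Write $\overline{k}$ for the $R$-irreducible word representing $k\in K$. To $R$ we add the rules
\begin{align}
s_{\epsilon,z}\,u&\ \to\ \overline{\varphi^{\epsilon}(c)}\;s_{\epsilon,z'}\,u' &&\text{for each coset rule \eqref{cosetrule} of $C_\epsilon$},\label{push}\\
s_{\epsilon,1}\,s_{-\epsilon,z}&\ \to\ \overline{z} &&\text{for each $z\in Z_{-\epsilon}$}.\label{pinch}
\end{align}
The alphabet generates $\Gamma$ as a monoid, and the rules hold in $\Gamma$.

Suppose that there is an infinite sequence of reductions. The rules \eqref{pinch} lower the number of new letters and the other rules preserve it, so we may assume that \eqref{pinch} is never used. Write the words as
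\begin{equation}\label{shape}
w_0\,s_{\epsilon_1,z_1}w_1\cdots s_{\epsilon_n,z_n}w_n \qquad (w_j\in X^*).
\end{equation}
The pair $(z_j,w_j)$ changes only by steps, except that a rule \eqref{push} applied at the next new letter appends a word to $w_j$. By Lemma~\ref{steps}, only finitely many rules are applied to $(z_n,w_n)$. After the last of them, the same is true of $(z_{n-1},w_{n-1})$, and so on leftwards. Finally $w_0$ is reduced by $R$ alone. This contradiction shows that the system is noetherian.

A word \eqref{shape} is irreducible if and only if $w_0$ is $R$-irreducible, every pair $(z_j,w_j)$ is reduced, and $z_jw_j\neq1$ whenever $j<n$ and $\epsilon_{j+1}=-\epsilon_j$. By Lemma~\ref{unique}, the elements $z_jw_j$ range without repetition over a right transversal for $C_{\epsilon_j}$ that contains $1$. The normal form theorem for HNN extensions \cite[Theorem~IV.2.1]{LS} now shows that each element of $\Gamma$ is represented by exactly one irreducible word.
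\end{proof}

\begin{proof}[Proof of Theorem~\ref{absorb}]
We may assume that $G$ is non-trivial. Take $G_1$ and $G_2$ to be two copies of $G$, each with a copy of the given complete graph. We claim that $G_1*G_2*\Z$ is defined by a finite complete rewriting system. If $F$ is trivial, this follows from Proposition~\ref{collapse}.

Otherwise let $t_1,\ldots,t_m$ be a basis of $F$. Choose non-trivial elements $g_i\in G_i$ and put $h=g_1g_2$. The subgroups
\[
C_1=\langle h\rangle*\langle t_1,\ldots,t_{m-1}\rangle \qquad\text{and}\qquad C_{-1}=F
\]
are both free of rank $m$. A non-trivial element of either one is conjugate to a non-trivial element of $F$, or to a cyclically reduced element of $G_1*G_2*F$ with at least two syllables. So neither subgroup meets a conjugate of $G_1$ or $G_2$ non-trivially. By Proposition~\ref{hnn}, the group
\[
\Gamma=\langle K,s\mid shs^{-1}=t_1,\ \ st_js^{-1}=t_{j+1}\ \ (1\leq j<m)\rangle
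\]
has a finite complete rewriting system. The displayed relations merely define $t_j$ to be $s^jhs^{-j}$. Eliminating these generators gives $\Gamma=G_1*G_2*\langle s\rangle$, which proves the claim.

Finally, $G*\langle t\rangle$ contains $G*tGt^{-1}*\langle t^2\rangle\cong G_1*G_2*\Z$ as a subgroup of index two. The theorem of Groves and Smith completes the proof.
\end{proof}

\section{Complete graphs for free factors and maximal subgroups}\label{sec_graphs}

It remains to prove Theorem~\ref{exists}. For free factors, the point is that an irreducible path can make only finitely many different excursions from a suitable neighbourhood of the factor. This is related to the known fact that regular normal forms pass to free factors; see \cite{Bo}.

\begin{lem}\label{factor}
If $G*B$ is defined by a finite complete rewriting system, then $G$ has a complete graph.
\end{lem}
\begin{proof}
Let $A$ be the alphabet of the system. We work in the corresponding Cayley graph of $G*B$. For $k\in G*B$, let $\rho(k)$ be the first syllable of $k$ if that syllable lies in $G$, and let $\rho(k)=1$ otherwise. Then $\rho(gk)=g\rho(k)$ for $g\in G$.

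Write the element represented by each letter of $A$ as a reduced product of syllables $b_1\cdots b_l$. Let $U$ be the finite set consisting of $1$ and all the resulting elements $(b_1\cdots b_j)^{-1}$. Put $Y=GU$. We claim that
\begin{equation}\label{proj}
\rho(ka)=\rho(k)\qquad\text{for all $k\notin Y$ and $a\in A$}.
\end{equation}
Indeed, $k'=\rho(k)^{-1}k$ does not lie in $U$. So it begins with a syllable from $B$, and it is not cancelled completely in the product $k'a$. Thus $k'a$ also begins with a syllable from $B$, as required.

An \emph{excursion} is a non-empty irreducible path whose ends lie in $Y$ and whose other vertices do not. Consider an excursion that starts at a point of $U$, has second vertex $k_1$, and ends at $y=gu$, where $g\in G$ and $u\in U$. By \eqref{proj} we have $g\rho(u)=\rho(y)=\rho(k_1)$. There are finitely many possibilities for $k_1$ and $u$, hence for $y$. An irreducible path is determined by its ends, so there are only finitely many $G$-orbits of excursions.

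Let $\Delta$ be the $G$-graph with vertex set $Y$ whose edges are the excursions. An irreducible path of the Cayley graph between two points of $Y$ splits uniquely into excursions, and so determines a path of $\Delta$, which we call \emph{standard}. Let $\ell$ bound the lengths of the left-hand sides of the given system. For each path of $\Delta$ with at most $\ell$ edges whose underlying word is reducible, take a rule replacing it by the standard path with the same ends.

Each new rule acts on the underlying word as a non-empty sequence of reductions, so rewriting is noetherian. An occurrence of a left-hand side meets at most $\ell$ consecutive excursions, so the irreducible paths of $\Delta$ are exactly the standard ones. Thus $\Delta$ is complete.
\end{proof}

A semigroup presentation has no empty word, so it will give us a graph with one superfluous irreducible loop at each vertex. The next lemma removes these loops.

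\begin{lem}\label{loops}
Let $\Delta$ be a $G$-graph with a noetherian set of rules whose right-hand sides are non-empty. Suppose that, for all vertices $u$ and $v$, there is exactly one non-empty irreducible path $\langle u,v\rangle$ from $u$ to $v$. Then $G$ has a complete graph.
\end{lem}
\begin{proof}
Choose $N$ greater than the lengths of all left-hand sides and of all loops $\langle u,u\rangle$. Let $\Delta'$ have the same vertices as $\Delta$, and let its edges be the paths $\langle u,v\rangle$ with $u\neq v$ and length less than $2N$. Lengths will always be measured in $\Delta$.

For $u\neq v$, define the \emph{standard path} from $u$ to $v$ in $\Delta'$ as follows. If $\langle u,v\rangle$ has length less than $2N$, take it as a single edge. Otherwise cut it into parts of length $N$, followed by a last part of length at least $N$ and less than $2N$. Each part is an edge of $\Delta'$, since it is irreducible and too long to be a loop. The standard path from $u$ to $u$ is empty. The rules of $\Delta'$ replace each non-standard path with two edges by the standard path with the same ends.

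Standard paths are irreducible. Conversely, consider an irreducible path of $\Delta'$ with at least two edges. All its edges but the last have length $N$, and the last has length at least $N$. Any two consecutive edges form an irreducible path of $\Delta$. By the choice of $N$, the whole underlying path is irreducible in $\Delta$, so the given path is standard. Paths with at most one edge are standard as well.

Suppose that there is an infinite sequence of reductions in $\Delta'$. We follow it with paths of $\Delta$ that are cut into parts, each part being either an edge of $\Delta'$ or a loop $\langle u,u\rangle$, in such a way that deleting the loops gives the current path of $\Delta'$. Initially there are no loops. When a rule is applied to consecutive edges $x$ and $y$ running from $u$ to $v$, we replace $x$, $y$ and any loops between them by $\langle u,v\rangle$. We cut this in the standard way if $u\neq v$, and keep it as a loop if $u=v$.

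Each such replacement is a sequence of reductions in $\Delta$, possibly empty. So the path of $\Delta$ is eventually constant, and from then on only the way it is cut changes.

Call a part \emph{small} if its length is less than $N$. Every loop is small. A replacement produces at most one small part, and produces one only if $x$ and $y$ are both small. Therefore a replacement involving a small part lowers the number of small parts, and no replacement raises it.

Eventually, then, the replacements involve only adjacent parts $x$ and $y$ of length at least $N$. As $xy$ is not standard, $x$ has length greater than $N$, and the replacement begins with a part of length $N$. So the sequence of lengths of the parts decreases lexicographically each time. A fixed path can be cut in only finitely many ways, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exists}]
If $G$ has finite index in a group with a finite complete rewriting system, then the Cayley graph of that group is a complete graph for $G$. Free factors are covered by Lemma~\ref{factor}.

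Let $S$ be a completely $0$-simple semigroup with non-zero maximal subgroup $G$, defined by a finite complete rewriting system over an alphabet $A$. By Rees's theorem \cite[Section~3.2]{Ho} we may take $S=M^0[G;I,\Lambda;P]$. Its non-zero elements are the triples in $I\times G\times\Lambda$, and the product $(i,g,\lambda)(j,h,\mu)$ is $(i,gp_{\lambda j}h,\mu)$ if $p_{\lambda j}\neq0$, and $0$ otherwise. The sets $I$ and $\Lambda$ are finite because $S$ is finitely generated.

Let $\Delta$ have as vertices the triples $[g,\lambda,i]$ with $g\in G$, $\lambda\in\Lambda$, $i\in I$ and $p_{\lambda i}\neq0$. For each such vertex, each letter $a\in A$ representing an element $(i,h,\mu)$, and each $j\in I$ with $p_{\mu j}\neq0$, take an edge labelled $a$ from $[g,\lambda,i]$ to $[gp_{\lambda i}h,\mu,j]$. Left multiplication on the first coordinate makes $\Delta$ a $G$-graph.

Taking labels gives a bijection from the non-empty paths from $[g,\lambda,i]$ to $[g',\mu,j]$ onto the words representing the element
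\[
(i,\ p_{\lambda i}^{-1}g^{-1}g',\ \mu)
\]
of $S$. Hence, for each rule $l\to r$ of the given system and each path labelled $l$, there is a unique path labelled $r$ with the same ends. We take these pairs of paths as the rules of $\Delta$.

Rewriting a path then amounts to rewriting its label. So the rules are noetherian, their right-hand sides are non-empty, and each ordered pair of vertices is joined by exactly one non-empty irreducible path. Lemma~\ref{loops} now provides a complete graph for $G$.
\end{proof}

\end{document}
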